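\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Braid Groups of Linear Trees, One Node at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F. Connolly and M. Doig that the
braid groups of a linear tree have right angled Artin presentations which
are compatible with adding a point at an endpoint. The proof applies van
Kampen's theorem once for each node and yields the presentations explicitly.
\end{abstract}

\section{Introduction. Statement of Results.}

Write $C_n(X)$ for the space of $n$-element subsets of a metric space $X$,
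with the Hausdorff metric. When $X$ is a finite connected graph, the
fundamental group of $C_n(X)$ is the \emph{$n$-string braid group} of $X$.
Abrams and Ghrist \cite{abrams,ghrist} conjectured that this group is a
right angled Artin group whenever $X$ is planar. Connolly and Doig \cite{cd}
proved this for \emph{linear trees}, that is, finite trees whose
\emph{nodes} (points of degree at least $3$) all lie in one embedded
interval. For $n\geq4$ it fails for every other tree
\cite[Theorem 5.11]{fs2}.

Our aim is a simpler proof of the full theorem of \cite{cd}. We first
recall the definitions from that paper which its statement requires.

\begin{definition}
Let $A$ be a nonempty simply connected subspace of a space $M$. We write
$\pi_1(M,A)$ for the group of homotopy classes of paths in $M$ with both
ends in $A$; two paths are multiplied by joining them with a path in $A$.
This group is canonically isomorphic to $\pi_1(M,a)$ for any $a\in A$.

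If $I$ is an interval, closed or not, then listing points in increasing
order identifies $C_n(I)$ with a convex set, so $C_n(I)$ is contractible.
For an interval $I$ in a tree $X$, put
\[
B_n(X;I)=\pi_1(C_n(X),C_n(I)).
\]
\end{definition}

\begin{definition}\label{iota}
Suppose $I$ contains an endpoint $p$ of $X$. Let $r_t:X\to X$,
$0\leq t\leq1$, be an isotopy of embeddings which starts at the identity,
pushes a short segment at $p$ along $I$ away from $p$, and fixes everything
else. The map $i_p(c)=r_1(c)\cup\{p\}$ induces a homomorphism
\[
\iota_p:B_{n-1}(X;I)\to B_n(X;I),
\]
which does not depend on the choice of $r_t$.
\end{definition}

A \emph{right angled Artin presentation} $\langle\beta,\cR\rangle$ of a
group $G$ is a presentation in which $\beta$ is a subset of $G$ and each
relator is a commutator $xyx^{-1}y^{-1}$ with $x,y\in\beta$.

\begin{thm}[Connolly--Doig]\label{mainthm}
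Let $p$ be an endpoint of a finite tree $X$, and suppose that an interval
$I\subset X$ contains $p$ and all the nodes. Then the groups $B_n(X;I)$,
$n\geq0$, have right angled Artin presentations
$\langle\beta(n),\cR(n)\rangle$ with
\[
\iota_p(\beta(n-1))\subset\beta(n),\qquad
\iota_{p*}(\cR(n-1))\subset\cR(n)\qquad(n\geq1),
\]
where $\iota_{p*}$ is the induced homomorphism of free groups.
\end{thm}

We shall prove this in an explicit form. Let $\N=\{0,1,2,\dots\}$. For
$h=(h_0,\dots,h_k)\in\N^{k+1}$ put $|h|=h_0+\dots+h_k$, and let
$e_0,\dots,e_k$ be the unit vectors. Call a pair $(h,i)$, with
$0\leq i\leq k$, \emph{out of order} if $h_s>0$ for some $s>i$.

\begin{thm}\label{explicit}
Let $X$, $p$ and $I$ be as in Theorem \ref{mainthm}, and order the nodes
along $I$, starting from $p$. Then $B_n(X;I)$ has a presentation with
\begin{itemize}
\item a generator $t(v,h,i)$ for each node $v$ and each out of order pair
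$(h,i)$ with $h\in\N^{\deg v-1}$ and $|h|<n$;
\item a relator $[\,t(v,h,i),\,t(w,h',i')\,]$ whenever $v<w$ and $|h|<h'_0$.
\end{itemize}
Moreover, $\iota_p\,t(v,h,i)=t(v,h+e_0,i)$.
\end{thm}

For example, if $X$ is the letter H and $n=4$, there are twelve generators
and one relator, and the group is $F_{10}*\mathbb{Z}^2$.

The proof in \cite{cd} has three stages. It finds compatible free bases for
the braid groups of a star, using a one dimensional deformation retract
constructed by Doig \cite{doig}. It then proves a gluing theorem for two
graphs joined at an endpoint, and finally combines the two by induction.
Farley and Sabalka note, in the proof of \cite[Theorem 5.11]{fs2}, that a
right angled Artin presentation also follows from \cite[Theorem 5.3]{fs1}.
That route passes through Abrams' discretized configuration space, discrete
Morse theory, and the rewriting of boundaries of critical $2$-cells. Kim, Ko
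and Park \cite{kkp} use the same tools for a larger class of graphs. The
presentation in Theorem \ref{explicit} is not claimed as new: its generators
correspond to the critical $1$-cells of \cite{fs1}, and for trivalent nodes
it is written out by Gonz\'alez and Hoekstra-Mendoza
\cite[Example 1.6]{gh}.

We keep from \cite{cd} the induction on the number of nodes, but we cut the
tree \emph{at} the first node instead of just beyond it. Counting the points
on the legs at that node gives an open cover of $C_n(X)$ whose nerve is a
lattice grid. On fundamental groups, every edge of the grid carries the same
two maps, the identity and the addition of a point, so the commutators can
be read off at once. Stars need no separate treatment, and we use no cell
structure on $C_n(X)$, no asphericity, and no injectivity of $\iota_p$. The
only result quoted in the proof is van Kampen's theorem.

The ingredients have precedents. Decompositions of graph braid groups as
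graphs of groups go back to Abrams and Ghrist, and are developed by Berlyne
\cite{berlyne} and An \cite{an}. Following only the point nearest to a node
is the idea behind \'Swi\k{a}tkowski's complex \cite{sw}, the vertex
explosion of \cite{adk}, and the governing arm of \cite{doig}. Our maximal
tree is an analogue of those in \cite{cd} and \cite{fs1}.

Section \ref{sec2} constructs the cover. Section \ref{sec3} uses it to find
the effect on braid groups of attaching legs at an endpoint. Section
\ref{sec4} carries out the induction.

\section{A Cover of the Configuration Space.}\label{sec2}

In this section and the next, $Y$ is a finite tree, $v$ is an endpoint of
$Y$, and $J\subset Y$ is an interval containing $v$. The tree $X$ is
obtained from $Y$ by attaching $k+1$ new edges at $v$. The components
$L_0,\dots,L_k$ of $X-Y$ are half open intervals, which we call
\emph{legs}. Give $X$ a path metric $d$ in which each leg has length $2$.
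Put
\[
G_m=B_m(Y;J),\qquad \sigma=\iota_v:G_{m-1}\to G_m,\qquad
Z=C_n(J\cup L_0\cup\dots\cup L_k).
\]
Note that $C_m(Y)$ is path connected, since the points of a configuration
can be moved into $J$ one by one, in order of distance from $v$.

Let $\Gamma_n$ be the grid whose vertices are the $h\in\N^{k+1}$ with
$|h|\leq n$, and which has an edge $(h,i)$ from $h$ to $h+e_i$ whenever
$|h|<n$ and $0\leq i\leq k$.

\begin{prop}\label{cover}
The space $C_n(X)$ is covered by open sets $U_h$, one for each vertex of
$\Gamma_n$, with the following properties.
\begin{enumerate}
\item[(a)] No three of them meet, and two meet exactly when their indices
are adjacent. Write $V_{h,i}=U_h\cap U_{h+e_i}$.
\item[(b)] Each $U_h$ and $V_{h,i}$ is path connected and meets $Z$ in a
contractible set.
\item[(c)] There are isomorphisms
\[
\pi_1(U_h,U_h\cap Z)\cong G_{n-|h|},\qquad
\pi_1(V_{h,i},V_{h,i}\cap Z)\cong G_{n-|h|-1},
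\]
under which $V_{h,i}\subset U_{h+e_i}$ induces the identity and
$V_{h,i}\subset U_h$ induces $\sigma$. Also $C_n(Y)\subset U_0$, and this
inclusion induces the identity of $G_n$.
\end{enumerate}
\end{prop}

\begin{con}[of $U_h$]
The \emph{type} of a configuration $c$ is
\[
\tau(c)=(|c\cap L_0|,\dots,|c\cap L_k|).
\]
Call $x\in c$ the \emph{leader} of $c$ if $d(x,v)<1$ and $x$ is strictly
nearer to $v$ than every other point of $c$. A configuration has at most one
leader, and if $v\in c$ then $v$ is the leader. Define $U_h=U'_h\cup U''_h$,
where
\begin{align*}
U'_h&=\{c\mid v\notin c\text{ and }\tau(c)=h\},\\
U''_h&=\{c\mid c\text{ has a leader }x\text{ and }\tau(c-\{x\})=h\}.
\end{align*}
Both sets are open, because under a small perturbation a leader remains the
leader and a point other than $v$ remains in its component of $X-\{v\}$.
\end{con}

\begin{proof}[Proof of Proposition \ref{cover}]
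Let $S_h$ be the set of all configurations of type $h$, and let $V_{h,i}$ be
the set of configurations in $U''_h$ whose leader lies on $L_i$. Then
\[
U_h=S_h\cup V_{h,0}\cup\dots\cup V_{h,k},\qquad V_{h,i}\subset S_{h+e_i}.
\]
The sets $S_h$ partition $C_n(X)$, and the sets $V_{h,i}$ are pairwise
disjoint. So a configuration in $V_{h,i}$ lies in $U_h$ and $U_{h+e_i}$
only, and a configuration outside all the $V_{h,i}$ lies in just one member
of the cover. This proves (a).

\emph{The sets $U_h$.} For $c\in U''_h$, slide the leader linearly to $v$ if
it is on a leg, and leave it alone if it is in $Y$. Keep $U'_h$ fixed. These
two rules are continuous, and they agree on $U'_h\cap U''_h$, where the
leader is in $Y$. They define a deformation retraction of $U_h$ onto
\[
S_h\cong C_{n-|h|}(Y)\times\prod_s C_{h_s}(L_s).
\]
The factors $C_{h_s}(L_s)$ are contractible, so we obtain a homotopy
equivalence
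\[
\rho_h:U_h\to C_{n-|h|}(Y),\qquad
\rho_h(c)=\begin{cases}c\cap Y&\text{if }c\in S_h,\\
(c\cap Y)\cup\{v\}&\text{otherwise.}\end{cases}
\]

\emph{The sets $V_{h,i}$.} Put $m=n-|h|-1$. A configuration in $V_{h,i}$ is
specified by its nonleading points $c'$, together with the distance from $v$
to its leader. Here $c'$ is any configuration of $n-1$ points of type $h$
avoiding $v$, and the distance is any positive number less than both $1$ and
$d(v,c')$. Rescaling this distance gives
\[
V_{h,i}\cong C_m(Y-\{v\})\times\prod_s C_{h_s}(L_s)\times(0,1).
\]
Let $r_t$ be the isotopy of Definition \ref{iota} for $Y$ and $v$. It shows
that the inclusion $C_m(Y-\{v\})\subset C_m(Y)$ is a homotopy equivalence.
Hence $c\mapsto c\cap Y$, which is the restriction of $\rho_{h+e_i}$, is a
homotopy equivalence $V_{h,i}\to C_m(Y)$.

Thus $U_h$ and $V_{h,i}$ are path connected. The same arguments, with $J$ in
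place of $Y$, show that $U_h\cap Z$ and $V_{h,i}\cap Z$ are homotopy
equivalent to configuration spaces of $J$. This proves (b).

For the isomorphisms in (c), use $\rho_h$ on $U_h$ and $\rho_{h+e_i}$ on
$V_{h,i}$. Then $V_{h,i}\subset U_{h+e_i}$ induces the identity, and so does
$C_n(Y)=S_0\subset U_0$. Finally,
\[
c\longmapsto r_t(c\cap Y)\cup\{v\}\qquad(c\in V_{h,i})
\]
is a homotopy from $\rho_h$ to $i_v\circ\rho_{h+e_i}$ which carries
$V_{h,i}\cap Z$ into $C_{m+1}(J)$. So $V_{h,i}\subset U_h$ induces $\sigma$.
\end{proof}

\section{Attaching Legs at an Endpoint.}\label{sec3}

Let $p$ be the tip of $L_0$, let $I=L_0\cup J$, and let
$\varphi:G_n\to B_n(X;I)$ be induced by the inclusion $Y\subset X$. The
inductive step of our proof is the following.

\begin{prop}\label{step}
For each $n$ there are elements $t_{h,i}\in B_n(X;I)$, one for each out of
order pair $(h,i)$ with $|h|<n$, such that:
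\begin{enumerate}
\item[(a)] $B_n(X;I)$ is obtained from $G_n$, mapped in by $\varphi$, by
adjoining the generators $t_{h,i}$ and the relators
\[
[\,t_{h,i},\,\sigma^{|h|+1}g\,],\qquad g\in G_{n-|h|-1};
\]
\item[(b)] $\iota_p\circ\varphi=\varphi\circ\sigma$ and
$\iota_p(t_{h,i})=t_{h+e_0,i}$.
\end{enumerate}
\end{prop}

We use van Kampen's theorem in its standard form for a graph of spaces.

\begin{lemma}[van Kampen]\label{vk}
Let a metric space $M$ be covered by finitely many path connected open sets
$U_a$. Assume that no three meet, that their nonempty pairwise intersections
$V_e$ are path connected, and that the nerve is connected. The nerve is a
graph with vertices $a$ and edges $e$; orient its edges, and choose a
maximal tree $T$ and a vertex $0$. Let $Z\subset M$ meet each $U_a$ and each
$V_e$ in a contractible set. Put $H_a=\pi_1(U_a,U_a\cap Z)$ and
$H_e=\pi_1(V_e,V_e\cap Z)$. For an edge $e$ from $a$ to $b$, let
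$\alpha_e:H_e\to H_a$ and $\omega_e:H_e\to H_b$ be induced by inclusion.

Then $\pi_1(M,U_0\cap Z)$ is obtained from the free product of the $H_a$ by
adjoining a generator $t_e$ for each edge $e\notin T$, and imposing, for all
$e$ and all $g\in H_e$, the relations
\[
\omega_e(g)=\alpha_e(g)\quad(e\in T),\qquad
t_e\,\omega_e(g)\,t_e^{-1}=\alpha_e(g)\quad(e\notin T).
\]
The factor $H_0$ is mapped in by inclusion. The element $t_e$ is represented
by any loop in $Z$ which follows the \emph{circuit of $e$}: the walk that
goes from $0$ to $a$ in $T$, crosses $e$, and returns to $0$ in $T$.
\end{lemma}

Here a path \emph{follows} a walk $a_0,\dots,a_r$ if it is a product of
paths lying successively in $U_{a_0},\dots,U_{a_r}$. The lemma is the usual
presentation of the fundamental group of a graph of spaces
\cite[Section 6.2]{geo}, for which $\alpha_e$ and $\omega_e$ need not be
injective. It applies because $M$ is homotopy equivalent to the space
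obtained by joining disjoint copies of the $U_a$ by cylinders
$V_e\times[0,1]$ \cite[Proposition 4G.2]{hatcher}; see also \cite{brs} for
open covers directly. We have taken all base points and connecting paths in
$Z$, and the hypothesis on $Z$ makes these choices immaterial.

\begin{proof}[Proof of Proposition \ref{step}]
Let $T$ consist of the edges $(h,i)$ of $\Gamma_n$ which are not out of
order. Each vertex other than $0$ is the terminal vertex of exactly one of
these edges, the one for which $i$ is the index of its last nonzero
coordinate. So $T$ is a maximal tree. The path in $T$ from $0$ to $h$ first
raises coordinate $0$ to $h_0$, then coordinate $1$ to $h_1$, and so on.

(a) Apply Lemma \ref{vk} to the cover of Proposition \ref{cover}. The
contractible sets $U_0\cap Z$ and $C_n(I)$ both contain $C_n(J)$, so the
group it presents is $B_n(X;I)$. There is a copy of $G_{n-|h|}$ at each
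vertex $h$, whose elements we write as $g^{(h)}$. The relations are, for
$g\in G_{n-|h|-1}$,
\begin{align}
g^{(h+e_i)}&=(\sigma g)^{(h)}&&\text{if }(h,i)\in T,\label{tree}\\
t_{h,i}\;g^{(h+e_i)}\;t_{h,i}^{-1}&=(\sigma g)^{(h)}
&&\text{if }(h,i)\notin T.\label{nontree}
\end{align}
The relations (\ref{tree}) say exactly that $g^{(h)}=(\sigma^{|h|}g)^{(0)}$
for every vertex $h$ and every $g\in G_{n-|h|}$. Since $\sigma$ is a
homomorphism, they eliminate all the copies except $G_n$. After this
substitution, (\ref{nontree}) says that $t_{h,i}$ commutes with
$\sigma^{|h|+1}g$.

(b) Choose the isotopy defining $i_p$ to be supported within distance $1/2$
of $p$. On $C_{n-1}(Y)$ we then have $i_p(c)=c\cup\{p\}$. Push $c$ off $v$
by the isotopy defining $i_v$, and then slide the extra point from $p$ to
$v$. This is a homotopy from $i_p$ to $i_v$ which carries $C_{n-1}(J)$ into
$C_n(I)$. Hence $\iota_p\circ\varphi=\varphi\circ\sigma$.

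Next, $i_p$ preserves leaders and adds $e_0$ to types, so it maps $U_h$ into
$U_{h+e_0}$. It also respects the sets $Z$. Represent
$t_{h,i}\in B_{n-1}(X;I)$ by a loop $\lambda$ as in Lemma \ref{vk}, based at
some $c\subset J-\{v\}$. Let $\delta$ be the path $c\cup\{x\}$, where $x$
runs from $v$ to $p$. It lies in $C_n(I)$, so the loop
$\delta\cdot(i_p\lambda)\cdot\delta^{-1}$ represents $\iota_p(t_{h,i})$.
This loop lies in $Z$. It follows the edge from $0$ to $e_0$, then the
translate by $e_0$ of the circuit of $(h,i)$, then the edge back to $0$.
Since paths in $T$ raise coordinate $0$ first, this walk is the circuit of
$(h+e_0,i)$. So the loop also represents $t_{h+e_0,i}$.
\end{proof}

\section{Proof of the Main Theorem.}\label{sec4}

\begin{proof}[Proof of Theorem \ref{explicit}]
Enlarging $I$ changes neither $B_n(X;I)$ nor $\iota_p$, so we may assume
that $I=[p,q]$ with $q$ an endpoint of $X$. We use induction on the number
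of nodes. If there are none, then $X=I$ and all the groups are trivial.

Otherwise let $v$ be the first node, let $Y$ be the closure of the component
of $X-\{v\}$ containing $q$, and let $J=[v,q]$. The other components of
$X-\{v\}$ contain no nodes, so they are legs $L_0,\dots,L_k$, where
$k+1=\deg v-1$ and we take $p\in L_0$. This is the setting of Sections
\ref{sec2} and \ref{sec3}.

The nodes of $Y$ are the remaining nodes of $X$, and they lie in $J$. By
induction, the groups $G_m=B_m(Y;J)$ have the asserted presentations, and
$\sigma$ adds $e_0$ to the vector indexing each generator. Carry the
generators of $G_n$ into $B_n(X;I)$ by $\varphi$, keeping their names, and
put $t(v,h,i)=t_{h,i}$.

In Proposition \ref{step}(a) it is enough to let $g$ range over the
generators of $G_{n-|h|-1}$. Their images under $\sigma^{|h|+1}$ are
precisely the generators $t(w,h',i')$ of $G_n$ with $h'_0\geq|h|+1$. So the
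new relators are exactly those listed in the theorem for the node $v$. The
formula for $\iota_p$ follows from Proposition \ref{step}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\beta(n)$ and $\cR(n)$ be the generators and relators of Theorem
\ref{explicit}. The generators are distinct elements of $B_n(X;I)$, because
they form a basis of its abelianization. The formula for $\iota_p$ gives
$\iota_p(\beta(n-1))\subset\beta(n)$. Adding $e_0$ to both $h$ and $h'$
preserves the inequality $|h|<h'_0$, and therefore
$\iota_{p*}(\cR(n-1))\subset\cR(n)$.
\end{proof}

\end{document}
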